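\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ch}{\mathop{\rm ch}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\title[Magnetic Schr\"odinger operators with partial data]{An elementary proof that partial Cauchy data determine a magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann: in dimension $n\geq 3$, the Dirichlet to Neumann map observed near the front side of the boundary determines the magnetic field and the electric potential. The proof uses one family of complex geometrical optics solutions, weak compactness, Liouville's theorem and polynomial approximation. It needs no pseudodifferential calculus, no microlocal analysis, no injectivity theorem for a Radon or ray transform, and no assumption on the topology of the domain.
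\end{abstract}
\maketitle

\section{Introduction}

Consider, on a bounded open set $\Omega\subset\R^n$, $n\geq 3$, with $C^\infty$ boundary, the magnetic Schr\"odinger operator
\[
 \LL_{A,q}=-(\nabla+iA)^2+q=-\Delta-2iA\cdot\nabla-i(\nabla\cdot A)+A^2+q,
\]
where $A\in C^2(\bar\Omega;\R^n)$ and $q\in L^\infty(\Omega;\C)$. We make the usual spectral hypothesis.

\begin{hyp}\label{hyp}
The map $\LL_{A,q}:H^2(\Omega)\cap H^1_0(\Omega)\to L^2(\Omega)$ is injective.
\end{hyp}

This map is then bijective, by the Fredholm alternative and elliptic regularity. Every $f\in H^{1/2}(\d\Omega)$ is the trace of exactly one solution $u\in H^1(\Omega)$ of $\LL_{A,q}u=0$, and the Dirichlet to Neumann map is
\[
 \NN_{A,q}f=(\d_\nu+iA\cdot\nu)u|_{\d\Omega}\in H^{-1/2}(\d\Omega),
\]
with $\nu$ the outer unit normal. The inverse problem is to find $A$ and $q$ from $\NN_{A,q}$. For real $\Psi\in C^3(\bar\Omega)$ one has $\LL_{A+\nabla\Psi,q}=e^{-i\Psi}\LL_{A,q}e^{i\Psi}$, and therefore
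\begin{equation}\label{gauge}
 \NN_{A+\nabla\Psi,q}=\NN_{A,q}\quad\text{if } e^{i\Psi}=1\text{ on }\d\Omega.
\end{equation}
So $A$ can be found at best up to such a change of gauge, which preserves the magnetic field $dA$.

With data on the whole boundary, uniqueness is due to Sylvester and Uhlmann \cite{SU} for $A=0$, to Sun \cite{Su} for small $A$, to Nakamura, Sun and Uhlmann \cite{NSU} for smooth coefficients, and to Krupchyk and Uhlmann \cite{KU} for bounded ones. Carleman estimates were brought to the partial data problem for $A=0$ by Bukhgeim and Uhlmann \cite{BU} and by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}. The magnetic case was settled by Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}. Knudsen and Salo \cite{KnS} lowered the regularity in that result, and Chung \cite{Ch} restricted the Dirichlet data as well.

The arguments of \cite{KSU,DKSU,KnS} end with analytic microlocal analysis. A second route, through the attenuated geodesic ray transform, comes from \cite{DKSaU,KeS}. It was followed for magnetic potentials by Selim \cite{Se}, assuming that $\d\Omega$ is connected and that the potentials agree there. Uniqueness from an arbitrary boundary patch has recently been announced for smooth metrics and smooth unitary connections \cite{OA}, a setting which does not include the coefficients considered here.

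The aim of this paper is to prove the theorem of \cite{DKSU} by elementary means. Write $\ch(\Omega)$ for the convex hull of $\Omega$, and let
\[
 F(y)=\{x\in\d\Omega:(x-y)\cdot\nu(x)\leq 0\}
\]
be the front side of the boundary as seen from $y$.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded open set with $C^\infty$ boundary. For $j=1,2$, let $A_j\in C^2(\bar\Omega;\R^n)$ and $q_j\in L^\infty(\Omega;\C)$ satisfy Assumption \ref{hyp}. Let $x_0\notin\overline{\ch(\Omega)}$ and let $\tilde F$ be a neighborhood of $F(x_0)$ in $\d\Omega$. If
\begin{equation}\label{data}
 \NN_{A_1,q_1}f=\NN_{A_2,q_2}f\ \text{ on }\tilde F\quad\text{for all }f\in H^{1/2}(\d\Omega),
\end{equation}
then $dA_1=dA_2$ and $q_1=q_2$ in $\Omega$. Moreover $A_2-A_1=\nabla\Psi$ for some real $\Psi\in C^3(\bar\Omega)$ with $e^{i\Psi}=1$ on $\d\Omega$.
\end{thm}

\begin{rem}
This contains Theorem 1.1 of \cite{DKSU}, where $\Omega$ is assumed simply connected. The condition $e^{i\Psi}=1$ cannot be replaced by $\Psi=0$, even for such domains. In the shell $1<|x|<2$, with $q=0$, the potentials $0$ and $\nabla(2\pi|x|)$ have the same data by \eqref{gauge}. Thus the normalization $\Psi|_{\d\Omega}=0$ made in the last section of \cite{DKSU} (arXiv version) is not always possible when $\d\Omega$ is disconnected. The proof below covers that case too.
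\end{rem}

We take from \cite{BU,KSU,DKSU} the logarithmic weight and its convexification, the phase and amplitude of the special solutions, and the idea of comparing two solutions with the same Dirichlet data. The argument is then simplified in four places.

\begin{enumerate}
\item The Carleman estimate is read off from Rellich's identity \cite{Re}. It is never shifted to a negative Sobolev index, since interior regularity for $\Delta$ already controls the gradient of the remainder.
\item There is no second family of solutions and no normalization of $A_j$ at the boundary. The difference of the two solutions, suitably scaled, has a weak limit which solves a $\bar\d$ equation on half-planes and vanishes outside $\Omega$. The same lemma serves for $A$ and for $q$. Equations of this type are familiar from the inverse problem for connections \cite{Es,Ce}.
\item Liouville's theorem solves this equation explicitly. It replaces the use in \cite{DKSU} of Sard's theorem, the Plemelj formula and the argument principle, and it also identifies the gauge. This is a variant of the device by which Eskin and Ralston \cite{ER} remove the exponential factor in the full data problem.
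\item A weighted average of the half-plane integrals is a Stieltjes transform in one variable, whose derivatives are moments. This replaces the microlocal Helgason and Holmgren theorems, or the attenuated ray transform. Differentiating in the position of a source and then using the density of polynomials is a known idea in tomography; see \cite{HSSW,IM1,IM2}.
\end{enumerate}

No result of the cited papers is assumed. Section \ref{s:carl} proves the Carleman estimate, Section \ref{s:cgo} constructs the solutions, and Section \ref{s:limit} takes the weak limit. Sections \ref{s:field} and \ref{s:pot} recover the magnetic field and the electric potential.

\section{Carleman estimate}\label{s:carl}

In this section $G$ is a bounded open set with smooth boundary such that $0\notin\bar G$. The norm and scalar product of $L^2(G)$ are written $\|\cdot\|$ and $(\cdot|\cdot)$.

\begin{prop}\label{carl}
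Let $\LL=-\Delta+b\cdot\nabla+c$, with $b$ and $c$ bounded on $G$. There are constants $C,\tau_0>0$ and a positive continuous function $m$ on $\bar G$ such that
\begin{equation}\label{carlest}
 \tau^2\big\||x|^\tau u\big\|^2\leq C\big\||x|^\tau\LL u\big\|^2
 +\tau\int_{\d G}m\,(x\cdot\nu)\,|x|^{2\tau}|\d_\nu u|^2\,d\sigma
\end{equation}
for all $u\in H^2(G)\cap H^1_0(G)$ and all real $\tau$ with $|\tau|\geq\tau_0$.
\end{prop}

\begin{proof}
Choose $R>1$ with $R^{-1}\leq|x|\leq R$ on $G$. For $\lambda>0$, to be fixed later, put
\[
 \phi=\tau\log|x|+\tfrac\lambda2\log^2|x|,\qquad p=\tau+\lambda\log|x|,\qquad X=x\cdot\nabla+\tfrac{n-2}2 .
\]
Then $\nabla\phi=p\,x/|x|^2$ and $\Delta\phi=(\lambda+(n-2)p)/|x|^2$. Hence $v=e^\phi u$ and $f=e^\phi\Delta u$ are related by
\begin{equation}\label{conj}
 f=\Delta v+\frac{p^2-\lambda}{|x|^2}\,v-\frac{2p}{|x|^2}\,Xv .
\end{equation}
We pair this with $Xv$, using the pointwise identities
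\[
 2\re\big(\nabla v\cdot\overline{\nabla Xv}\big)=\nabla\cdot\big(x|\nabla v|^2\big),\qquad
 \frac{2\re(v\,\overline{Xv})}{|x|^2}=\nabla\cdot\Big(\frac{x|v|^2}{|x|^2}\Big).
\]
On $\d G$ we have $v=0$ and $\nabla v=(\d_\nu v)\nu$. The first identity and Green's formula therefore give Rellich's identity
\[
 2\re(\Delta v|Xv)=\beta,\qquad \beta:=\int_{\d G}(x\cdot\nu)|\d_\nu v|^2\,d\sigma .
\]
The second identity handles the middle term of \eqref{conj}, since $x\cdot\nabla(p^2-\lambda)=2\lambda p$. The result is
\[
 \int_G\frac{p}{|x|^2}\big(2\lambda|v|^2+4|Xv|^2\big)\,dx=\beta-2\re(f|Xv).
\]
Let $|\tau|\geq\tau_0=1+2\lambda\log R$, so that $\tau p\geq\tau^2/2$ and $|\nabla\phi|\leq2R|\tau|$. Multiply the last identity by $\tau$ and use
\[
 2|\tau||f||Xv|\leq 2\tau^2|x|^{-2}|Xv|^2+\tfrac12|x|^2|f|^2
\]
to get
\begin{equation}\label{free}
 \lambda R^{-2}\tau^2\|v\|^2\leq\tau\beta+\tfrac12R^2\|f\|^2 .
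\end{equation}

We now add the lower order terms. An integration by parts gives
\[
 \|e^\phi\nabla u\|^2=-(f|v)-2(e^\phi\nabla\phi\cdot\nabla u|v)
 \leq\|f\|\|v\|+4R|\tau|\,\|e^\phi\nabla u\|\|v\|,
\]
whence $\|e^\phi\nabla u\|^2\leq2\|f\|\|v\|+16R^2\tau^2\|v\|^2$. Since $f=e^\phi(-\LL u+b\cdot\nabla u+cu)$, it follows that
\[
 \|f\|^2\leq2\|e^\phi\LL u\|^2+C_1\big(\|f\|\|v\|+\tau^2\|v\|^2\big),
\]
and so
\[
 \|f\|^2\leq4\|e^\phi\LL u\|^2+C_2\tau^2\|v\|^2,
\]
where $C_1$ and $C_2$ do not depend on $\lambda$ or $\tau$. Insert this in \eqref{free} and choose $\lambda=R^2(1+C_2R^2/2)$. We obtain
\[
 \tau^2\|v\|^2\leq\tau\beta+2R^2\|e^\phi\LL u\|^2,
\]
which implies \eqref{carlest} with $m=e^{\lambda\log^2|x|}\geq1$.
\end{proof}

\section{Complex geometrical optics solutions}\label{s:cgo}

Let $\eta,\omega$ be orthogonal unit vectors, and suppose that $\bar\Omega$ lies in the half-space $\Pi=\{x:\eta\cdot x>0\}$. Every $x\in\Pi$ is uniquely of the form
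\[
 x=t\omega+r\theta,\qquad t\in\R,\quad r>0,\quad
 \theta\in S=\{\theta\in S^{n-1}:\theta\perp\omega,\ \eta\cdot\theta>0\}.
\]
Put $z=t+ir$ and $Z=\nabla z=\omega+i\theta$. Then
\[
 |z|=|x|,\qquad Z\cdot Z=0,\qquad \nabla\cdot Z=\frac{i(n-2)}r,\qquad Z\cdot\nabla=\d_t+i\d_r=2\d_{\bar z}.
\]
If $f$ has compact support in $\Pi$, we write $f_\theta(z)=f(t\omega+r\theta)$, extended by zero to all $z\in\C$. For bounded $\alpha$ with compact support in $\C$, the Cauchy transform
\[
 \KK\alpha(z)=\frac1{2\pi}\int_{\C}\frac{\alpha(z-\zeta)}{\zeta}\,d^2\zeta
\]
is continuous, and it satisfies
\begin{equation}\label{cauchy}
 2\d_{\bar z}\KK\alpha=\alpha,\qquad
 \KK\alpha(z)=\frac1{2\pi z}\int_{\C}\alpha\,d^2\zeta+\OO(|z|^{-2})\quad\text{as }z\to\infty .
\end{equation}

Extend $A$ to a $C^2$ vector field with compact support in $\Pi$, and extend $q$ by zero. From now on $\tau$ is a large positive integer. Because $Z\cdot Z=0$, conjugation by $z^\tau$ produces no term in $\tau^2$:
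\begin{equation}\label{T}
\begin{gathered}
 z^{-\tau}\LL_{A,q}\,z^\tau=\LL_{A,q}+\tau T_A,\\
 T_A=-\frac2z\Big(Z\cdot\nabla+iZ\cdot A+\frac{i(n-2)}{2r}\Big).
\end{gathered}
\end{equation}
By \eqref{cauchy}, the amplitude
\begin{equation}\label{ampl}
 a(t\omega+r\theta)=r^{1-n/2}\exp\big(-i\KK[(Z\cdot A)_\theta](z)\big)
\end{equation}
solves $T_Aa=0$ in $\Pi$. It has no zeros, and differentiation under the integral sign shows that $a\in C^2(\Pi)$.

\begin{lem}\label{cgo}
For large $\tau$ there are $a_\tau\in H^2(\Omega)$ such that $\LL_{A,q}(z^\tau a_\tau)=0$ in $\Omega$, the sequence $a_\tau$ is bounded in $H^1(\Omega)$, and $a_\tau\to a$ in $L^2(\Omega)$.
\end{lem}

\begin{proof}
Take an open ball $G$ with $\bar\Omega\subset G$ and $\bar G\subset\Pi$, and write $\LL=\LL_{A,q}$. The transpose of $P_\tau=\LL+\tau T_A$ is $P_\tau^t=z^\tau\LL_{-A,q}z^{-\tau}$. Since $|z|=|x|$, Proposition \ref{carl} gives
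\[
 \tau\|\psi\|_{L^2(G)}\leq C\|P_\tau^t\psi\|_{L^2(G)},\qquad\psi\in C_0^\infty(G).
\]
The functional $P_\tau^t\psi\mapsto-\int\psi\,\LL a\,dx$ is thus well defined and has norm $\OO(1/\tau)$. By the Hahn--Banach and Riesz theorems there is $\rho_\tau\in L^2(G)$ with
\[
 P_\tau\rho_\tau=-\LL a=-P_\tau a,\qquad\|\rho_\tau\|_{L^2(G)}=\OO(1/\tau).
\]
Write this equation as
\[
 \Delta\rho_\tau=\LL a+(\LL+\Delta)\rho_\tau+T_A(\tau\rho_\tau).
\]
The operators $\LL+\Delta$ and $T_A$ are of first order, with $C^1$ leading coefficients and bounded terms of order zero. They map $L^2(G)$ continuously into $H^{-1}(G)$, so $\Delta\rho_\tau$ is bounded in $H^{-1}(G)$. Interior regularity for the Laplacian now gives $\rho_\tau\in H^1_{\rm loc}(G)$ and
\[
 \|\rho_\tau\|_{H^1(\Omega)}\leq C\big(\|\Delta\rho_\tau\|_{H^{-1}(G)}+\|\rho_\tau\|_{L^2(G)}\big)=\OO(1).
\]
The equation then shows that $\Delta\rho_\tau\in L^2_{\rm loc}(G)$, so $\rho_\tau\in H^2(\Omega)$. Take $a_\tau=a+\rho_\tau$.
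\end{proof}

\section{Passing to the limit}\label{s:limit}

Assume now the hypotheses of Theorem \ref{main}. We may take $\tilde F$ to be open. Define on $\R^n$
\[
 W=1_\Omega(A_2-A_1),\qquad Q=1_\Omega(q_2-q_1).
\]
Call a pair $(y,\eta)\in\R^n\times S^{n-1}$ \emph{admissible} if $F(y)\subset\tilde F$ and $\eta\cdot(x-y)>0$ for all $x\in\bar\Omega$. In this section we fix such a pair and a unit vector $\omega\perp\eta$, and we place the origin at $y$. Section \ref{s:cgo} then applies to both operators, and we write $\LL_j=\LL_{A_j,q_j}$ and $T_j=T_{A_j}$.

\begin{lem}\label{limit}
Let $v_\tau\in H^2(\Omega)\cap H^1_0(\Omega)$ satisfy $(\LL_1+\tau T_1)v_\tau=\tau f_\tau$ in $\Omega$. Suppose that $f_\tau\to f$ in $L^2(\Omega)$ and that $\d_\nu v_\tau$ is bounded in $L^2(\tilde F)$. Then there is $v\in L^2(\Pi)$, vanishing outside $\Omega$, such that $T_1v=1_\Omega f$ in $\mathcal D'(\Pi)$.
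\end{lem}

\begin{proof}
Apply \eqref{carlest} on $\Omega$ to $u=z^\tau v_\tau$, with $-\tau$ in place of $\tau$:
\[
 \tau^2\|v_\tau\|_{L^2(\Omega)}^2+\tau\int_{\d\Omega}m\,(x\cdot\nu)|\d_\nu v_\tau|^2\,d\sigma\leq C\tau^2\|f_\tau\|_{L^2(\Omega)}^2 .
\]
The integral over $\tilde F$ is bounded, and $x\cdot\nu$ has a positive lower bound on the compact set $\d\Omega\setminus\tilde F$. Hence
\[
 \|v_\tau\|_{L^2(\Omega)}=\OO(1),\qquad\|\d_\nu v_\tau\|_{L^2(\d\Omega)}=\OO(\tau^{1/2}).
\]
Let $v$ be the weak limit in $L^2(\Omega)$ of a subsequence of $v_\tau$, extended by zero. For any $\psi\in C_0^\infty(\Pi)$, which need not vanish on $\d\Omega$, Green's formula gives
\[
 \int_\Omega f_\tau\psi\,dx=\int_\Omega v_\tau\,T_1^t\psi\,dx
 +\frac1\tau\int_\Omega v_\tau\,\LL_1^t\psi\,dx-\frac1\tau\int_{\d\Omega}\psi\,\d_\nu v_\tau\,d\sigma .
\]
The last two terms tend to zero, and the lemma follows.
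\end{proof}

The next proposition is the only place where the boundary data are used.

\begin{prop}\label{dbar}
There is $g\in L^2(\Pi)$, vanishing outside $\Omega$, such that
\begin{equation}\label{eqW}
 Z\cdot\nabla g=i(Z\cdot W)(1+g)\quad\text{in }\mathcal D'(\Pi).
\end{equation}
If $W=0$, there is also $k\in L^2(\Pi)$, vanishing outside $\Omega$, such that
\begin{equation}\label{eqQ}
 Z\cdot\nabla k=Q\quad\text{in }\mathcal D'(\Pi).
\end{equation}
\end{prop}

\begin{proof}
Let $a$ and $u_\tau=z^\tau a_\tau$ be the amplitude \eqref{ampl} and the solutions of Lemma \ref{cgo} for the operator $\LL_2$. By Assumption \ref{hyp} there is $w_\tau\in H^2(\Omega)\cap H^1_0(\Omega)$ with $\LL_1w_\tau=(\LL_2-\LL_1)u_\tau$. Then $\LL_1(u_\tau+w_\tau)=0$ and $\LL_2u_\tau=0$, and these two solutions have the same Dirichlet data. By \eqref{data},
\[
 \d_\nu w_\tau=i\nu\cdot(A_2-A_1)u_\tau\quad\text{on }\tilde F .
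\]
In view of \eqref{T}, the function $v_\tau=z^{-\tau}w_\tau$ satisfies
\begin{equation}\label{eqv}
\begin{aligned}
 (\LL_1+\tau T_1)v_\tau&=(\LL_2-\LL_1)a_\tau+\tau(T_2-T_1)a_\tau&&\text{in }\Omega,\\
 \d_\nu v_\tau&=i\nu\cdot(A_2-A_1)a_\tau&&\text{on }\tilde F .
\end{aligned}
\end{equation}
Here $\LL_2-\LL_1$ is of first order, and in $\Omega$ the operator $T_2-T_1$ is multiplication by $-2iz^{-1}Z\cdot W$. Since $a_\tau$ is bounded in $H^1(\Omega)$, both $(\LL_2-\LL_1)a_\tau$ in $L^2(\Omega)$ and the trace of $a_\tau$ in $L^2(\d\Omega)$ are bounded. Lemma \ref{limit} therefore applies, and gives $v$ vanishing outside $\Omega$ with $T_1v=-2iz^{-1}(Z\cdot W)a$. Equivalently,
\[
 T_2v=-2iz^{-1}(Z\cdot W)(a+v).
\]
As $T_2a=0$, we have $T_2v=-2z^{-1}a\,Z\cdot\nabla(v/a)$. This proves \eqref{eqW} with $g=v/a$.

If $W=0$, then \eqref{eqv} reduces to $(\LL_1+\tau T_1)v_\tau=Qa_\tau$ in $\Omega$ and $\d_\nu v_\tau=0$ on $\tilde F$. We apply Lemma \ref{limit} to $\tau v_\tau$ and obtain a new function $v$, vanishing outside $\Omega$, with $T_2v=T_1v=Qa$. Since $Z\cdot\nabla z=0$, the function $k=-2v/(za)$ satisfies \eqref{eqQ}.
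\end{proof}

\section{Recovering the magnetic field}\label{s:field}

We keep the notation of Section \ref{s:limit}. An equation $Z\cdot\nabla g=f$ between $L^2$ functions with compact support in $\Pi$ can be restricted to half-planes:
\begin{equation}\label{slice}
 2\d_{\bar z}g_\theta=f_\theta\quad\text{in }\mathcal D'(\C),\quad\text{for almost every }\theta\in S .
\end{equation}
To see this, test the equation in the coordinates $(z,\theta)$ against products $\psi(z)\chi(\theta)$, with $\psi$ in a countable subset of $C_0^\infty(\C)$ that is dense in $H^1(\C)$, and use Fubini's theorem. The planar equation obtained from \eqref{eqW} can be solved explicitly.

\begin{lem}\label{liouville}
Let $\alpha\in L^\infty(\C)$ and $g\in L^2(\C)$ have compact support, and suppose that $2\d_{\bar z}g=i\alpha(1+g)$. Then $1+g=e^{i\KK\alpha}$ almost everywhere, and $\int_\C\alpha\,d^2\zeta=0$.
\end{lem}

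\begin{proof}
Let $\Phi=\KK\alpha$, and denote mollification by a subscript $\eps$. Then $\Phi_\eps\to\Phi$ uniformly, while $g_\eps$, $\d_{\bar z}g_\eps$ and $\alpha_\eps$ converge in $L^2$. Hence
\[
 2\d_{\bar z}\big((1+g_\eps)e^{-i\Phi_\eps}\big)=\big(2\d_{\bar z}g_\eps-i\alpha_\eps(1+g_\eps)\big)e^{-i\Phi_\eps}\to0\quad\text{in }L^1_{\rm loc}.
\]
So $(1+g)e^{-i\Phi}$ is annihilated by $\d_{\bar z}$, and agrees almost everywhere with an entire function. That function tends to $1$ at infinity, so it equals $1$ by Liouville's theorem. In particular $\Phi(z)\in2\pi\mathbf Z$ for large $|z|$. Since $\Phi$ tends to zero, it vanishes for large $|z|$, and \eqref{cauchy} gives $\int\alpha=0$.
\end{proof}

Apply the lemma with $\alpha=(Z\cdot W)_\theta$. For almost every $\theta$ we find
\begin{equation}\label{explicit}
 1+g_\theta=\exp\big(i\KK[(Z\cdot W)_\theta]\big),\qquad \iint(\omega\cdot W)_\theta\,dt\,dr=0,
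\end{equation}
the second equality being the real part of $\int\alpha=0$. Next, $\eta\cdot x=r\,\eta\cdot\theta$ and $dx=r^{n-2}\,dt\,dr\,d\theta$. For bounded $f$ vanishing outside $\Omega$, this gives
\begin{equation}\label{average}
 \int f(x)\,(\eta\cdot x)^{2-n}\,dx=\int_S(\eta\cdot\theta)^{2-n}\Big(\iint f_\theta\,dt\,dr\Big)\,d\theta .
\end{equation}
Returning to the original coordinates, we have proved that
\begin{equation}\label{stieltjes}
 \int\omega\cdot W(x)\,\big(\eta\cdot(x-y)\big)^{2-n}\,dx=0
\end{equation}
for every admissible pair $(y,\eta)$ and every $\omega\perp\eta$.

We now let $y$ move. The set
\[
 E=\{\eta\in S^{n-1}:\eta\cdot(x-x_0)>0\text{ for all }x\in\bar\Omega\}
\]
is open in the sphere, and it is nonempty because $x_0\notin\overline{\ch(\Omega)}$.

\begin{lem}\label{moments}
Let $\eta\in E$, and let $f\in L^\infty(\R^n)$ vanish outside $\Omega$. Suppose that
\[
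 \int f(x)\big(\eta\cdot(x-y)\big)^{2-n}\,dx=0
\]
for every $y$ such that $(y,\eta)$ is admissible. Then the Fourier transform $\hat f$ vanishes on the line $\R\eta$.
\end{lem}

\begin{proof}
We may assume $x_0=0$. By compactness there is $\delta>0$ such that $x\cdot\nu\geq\delta$ on $\d\Omega\setminus\tilde F$. The pair $(-s\eta,\eta)$ is then admissible for $0\leq s<\delta$, so
\[
 \int f(x)\,(\eta\cdot x+s)^{2-n}\,dx=0,\qquad0\leq s<\delta .
\]
Differentiate repeatedly at $s=0$. Since $n\geq3$, none of the constant factors that appear is zero, and
\[
 \int f(x)\,(\eta\cdot x)^{2-n-j}\,dx=0,\qquad j=0,1,2,\dots
\]
On $\bar\Omega$ the variable $\ell=\eta\cdot x$ stays in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem, for each $\mu\in\R$ the function $\ell^{n-2}e^{-i\mu\ell}$ is a uniform limit there of polynomials in $1/\ell$. Hence $\hat f(\mu\eta)=0$.
\end{proof}

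By \eqref{stieltjes} and Lemma \ref{moments}, $\omega\cdot\hat W(\xi)=0$ whenever $\xi$ lies in the open cone generated by $E$ and $\omega\perp\xi$. In other words, $\xi_j\hat W_l-\xi_l\hat W_j=0$ on this cone for all $j,l$. These functions are real analytic, because $W$ has compact support, so they vanish identically. Thus
\begin{equation}\label{closed}
 dW=0\quad\text{in }\mathcal D'(\R^n),
\end{equation}
and in particular $dA_1=dA_2$ in $\Omega$.

\section{Recovering the gauge and the electric potential}\label{s:pot}

\begin{proof}[End of the proof of Theorem \ref{main}]
The equation \eqref{closed} holds on all of $\R^n$, and $W$ is real and bounded. By the Poincar\'e lemma, $W=\nabla\Psi$ for a real Lipschitz function $\Psi$ on $\R^n$. Its restriction to $\bar\Omega$ is $C^3$, since $\nabla\Psi=A_2-A_1$ in $\Omega$.

Fix $\eta\in E$ and a unit vector $\omega\perp\eta$, and use the coordinates attached to the admissible pair $(x_0,\eta)$. Let $G$ be an open ball with $\bar\Omega\subset G$ and $\bar G\subset\Pi$. The function $\Psi$ is constant on the connected set $\R^n\setminus G$, and we take this constant to be zero. By \eqref{slice}, $2\d_{\bar z}\Psi_\theta=(Z\cdot W)_\theta$ for almost every $\theta$. As $\Psi_\theta$ has compact support, this means that $\Psi_\theta=\KK[(Z\cdot W)_\theta]$, and \eqref{explicit} becomes
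\[
 e^{i\Psi}=1+g\quad\text{almost everywhere in }\Pi .
\]
But $g$ vanishes outside $\Omega$. So $e^{i\Psi}=1$ in $\Pi\setminus\bar\Omega$, and by continuity on $\d\Omega$.

The operator $\LL_{A_1,q_2}=e^{i\Psi}\LL_{A_2,q_2}e^{-i\Psi}$ satisfies Assumption \ref{hyp}, and $\NN_{A_1,q_2}=\NN_{A_2,q_2}$ by \eqref{gauge}. We may therefore replace $A_2$ by $A_1$, which makes $W=0$. Then \eqref{eqQ} holds for every admissible pair $(y,\eta)$. By \eqref{slice}, $Q_\theta=2\d_{\bar z}k_\theta$ with $k_\theta$ compactly supported, so $\iint Q_\theta\,dt\,dr=0$ for almost every $\theta$. Formula \eqref{average} gives
\[
 \int Q(x)\,\big(\eta\cdot(x-y)\big)^{2-n}\,dx=0 .
\]
By Lemma \ref{moments}, the real analytic function $\hat Q$ vanishes on the open cone generated by $E$. Hence $Q=0$, that is, $q_1=q_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BU} A.~L.~Bukhgeim, G.~Uhlmann, \emph{Recovering a potential from partial Cauchy data}, Comm. Partial Differential Equations \textbf{27} (2002), 653--668.

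\bibitem{Ce} M.~Ceki\'c, \emph{The Calder\'on problem for connections}, arXiv:1610.02985.

\bibitem{Ch} F.~J.~Chung, \emph{A partial data result for the magnetic Schr\"odinger inverse problem}, Anal. PDE \textbf{7} (2014), 117--157.

\bibitem{DKSaU} D.~Dos Santos Ferreira, C.~E.~Kenig, M.~Salo, G.~Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. \textbf{178} (2009), 119--171.

\bibitem{DKSU} D.~Dos Santos Ferreira, C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, \emph{Determining a magnetic Schr\"odinger operator from partial Cauchy data}, Comm. Math. Phys. \textbf{271} (2007), 467--488; arXiv:math/0601466.

\bibitem{Es} G.~Eskin, \emph{Global uniqueness in the inverse scattering problem for the Schr\"odinger operator with external Yang--Mills potentials}, Comm. Math. Phys. \textbf{222} (2001), 503--531.

\bibitem{ER} G.~Eskin, J.~Ralston, \emph{Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy}, Comm. Math. Phys. \textbf{173} (1995), 199--224.

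\bibitem{HSSW} C.~Hamaker, K.~T.~Smith, D.~C.~Solmon, S.~L.~Wagner, \emph{The divergent beam X-ray transform}, Rocky Mountain J. Math. \textbf{10} (1980), 253--283.

\bibitem{IM1} J.~Ilmavirta, K.~M\"onkk\"onen, \emph{Unique continuation of the normal operator of the X-ray transform and applications in geophysics}, arXiv:1909.05585.

\bibitem{IM2} J.~Ilmavirta, K.~M\"onkk\"onen, \emph{X-ray tomography of one-forms with partial data}, arXiv:2006.05790.

\bibitem{KeS} C.~E.~Kenig, M.~Salo, \emph{The Calder\'on problem with partial data on manifolds and applications}, Anal. PDE \textbf{6} (2013), 2003--2048.

\bibitem{KSU} C.~E.~Kenig, J.~Sj\"ostrand, G.~Uhlmann, \emph{The Calder\'on problem with partial data}, Ann. of Math. \textbf{165} (2007), 567--591.

\bibitem{KnS} K.~Knudsen, M.~Salo, \emph{Determining nonsmooth first order terms from partial boundary measurements}, Inverse Probl. Imaging \textbf{1} (2007), 349--369.

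\bibitem{KU} K.~Krupchyk, G.~Uhlmann, \emph{Uniqueness in an inverse boundary problem for a magnetic Schr\"odinger operator with a bounded magnetic potential}, Comm. Math. Phys. \textbf{327} (2014), 993--1009.

\bibitem{NSU} G.~Nakamura, Z.~Sun, G.~Uhlmann, \emph{Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field}, Math. Ann. \textbf{303} (1995), 377--388.

\bibitem{OA} OpenAI, \emph{Determination of a metric and a unitary connection from one boundary patch}, preprint (2026), github.com/openai/math.

\bibitem{Re} F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{Se} S.~Selim, \emph{Partial data inverse problems for magnetic Schr\"odinger operators with potentials of low regularity}, arXiv:2210.06595.

\bibitem{Su} Z.~Sun, \emph{An inverse boundary value problem for Schr\"odinger operators with vector potentials}, Trans. Amer. Math. Soc. \textbf{338} (1993), 953--969.

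\bibitem{SU} J.~Sylvester, G.~Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\end{thebibliography}
\end{document}
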